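\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\lql}{\overline{\Q}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
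\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\simil}{\mathrm{sim}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\uH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fkX}{\mathfrak X}
\newcommand{\Sbad}{S_{\mathrm{bad}}}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A shorter construction of Galois representations\\ for general symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kret and Shin attached $\GSpin_{2n+1}$-valued Galois representations to the cohomological cuspidal representations of $\GSp_{2n}$ over a totally real field that have a Steinberg component. We give a shorter proof of their theorem, with all its assertions. It uses neither Arthur's endoscopic classification nor Xu's $L$-packets. The Galois representation is built from a square root of a character, which is supplied by the cohomology of a Shimura variety, and the signs at the unramified places are determined by convexity.
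\end{abstract}

\tableofcontents

\section*{Introduction}

Buzzard and Gee \cite{BG} conjecture that an $L$-algebraic automorphic representation of a reductive group gives rise to $\ell$-adic Galois representations with values in the $L$-group. The dual group of $\GSp_{2n}$ is $\GSpin_{2n+1}$, a double cover of $\SO_{2n+1}\times\Gm$. For cohomological representations, transfer to $\GL_{2n+1}$ and class field theory produce the Galois representation modulo $\pm1$. It remains to lift it so that the signs are correct at all unramified places at once. Kret and Shin \cite{KS} achieved this under a local hypothesis, and our purpose is to simplify their proof.

Let $F$ be a totally real field, let $n\ge2$, and put $d=n(n+1)/2$. Let $\pi$ be a cuspidal automorphic representation of $\GSp_{2n}(\A_F)$, and write $\simil$ for the similitude character. The hypotheses are the following.
\begin{itemize}[leftmargin=1in]
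\item[\textbf{(St)}] At some finite place $u$, the component $\pi_u$ is a character twist of the Steinberg representation.
\item[\textbf{(L-coh)}] The twist $\pi_0:=\pi|\simil|^{-d/2}$ is $\xi$-cohomological for some irreducible algebraic representation $\xi=\otimes_y\xi_y$ of $\prod_{y\colon F\to\C}\GSp_{2n,\C}$.
\end{itemize}
The set $\Sbad$ consists of $2$, the primes ramified in $F$, and the primes below a place where $\pi$ is ramified. We put $\mu_{\mathrm{Hodge}}(\xi_y)=\lambda_y+\rho_G$, where $\lambda_y$ is the highest weight of $\xi_y$ and $\rho_G$ is half the sum of the positive roots.

\begin{thmx}[Kret--Shin]\label{thm:A}
Assume \textup{(St)} and \textup{(L-coh)}. For every prime $\ell$ and every isomorphism $\iota\colon\C\simeq\lql$ there is a continuous homomorphism
$$\rho_\pi\colon\Gal(\overline F/F)\to\GSpin_{2n+1}(\lql),$$
unique up to conjugacy, with the following properties.
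\begin{enumerate}[label=\textup{(\roman*)}]
\item Its projection to $\SO_{2n+1}$ is the Galois representation of a cuspidal $\Sp_{2n}(\A_F)$-constituent $\pi^\flat$ of $\pi$. Its spinor norm corresponds to the central character of $\pi$.
\item If $v$ is a finite place not above $\Sbad\cup\{\ell\}$, then $\rho_\pi$ is unramified at $v$, and $\rho_\pi(\Frob_v)_{\mathrm{ss}}$ is conjugate to the Satake parameter $\iota\phi_{\pi_v}(\Frob_v)$.
\item At each $v\mid\ell$ the restriction $\rho_{\pi,v}$ is de Rham. Furthermore:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\iota y$ induces $v$, its Hodge--Tate cocharacter at $\iota y$ is $\iota\mu_{\mathrm{Hodge}}(\xi_y)-\frac d2\simil$;
\item if $\pi_v$ has a nonzero vector fixed by a hyperspecial (resp.\ Iwahori) subgroup, a twist of $\rho_{\pi,v}$ by a character of order at most two is crystalline (resp.\ semistable);
\item if $\ell\notin\Sbad$, then $\rho_{\pi,v}$ itself is crystalline.
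\end{enumerate}
\item It is odd at each infinite place: complex conjugation has trace $-n$ on $\mathfrak{so}_{2n+1}$.
\item The Zariski closure of its image projects onto $\SO_{2n+1}$, onto the image of a principal $\SL_2$, or, when $n=3$, onto $G_2$.
\item Let $\rho'$ be another continuous homomorphism with the same source and target. Suppose that for almost all $v$, or merely for a set of $v$ of density one, $\rho'$ is unramified and $\rho'(\Frob_v)_{\mathrm{ss}}$ is conjugate to $\rho_\pi(\Frob_v)_{\mathrm{ss}}$. Then $\rho'$ is conjugate to $\rho_\pi$.
\end{enumerate}
\end{thmx}

For $n=2$ stronger results go back to Taylor, Laumon and Weissauer; see \cite{Wei} and the references in \cite{KS}. For general $n$ we know of no proof of Theorem~\ref{thm:A} other than that of \cite{KS}. Ta\"ibi \cite{Tai} has since solved the same sign problem for Siegel eigenforms of level one over $\Q$, where (St) never holds. Both works rest on Arthur's classification \cite{Art13}, whose last prerequisites are the subject of \cite{AGIKMS,HD}.

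The proof below has three main inputs. Two are shared with \cite{KS}: the Galois representations of self-dual cuspidal representations of $\GL_N$, and the Kisin--Shin--Zhu formula \cite{KSZ} for traces of Frobenius. The third is the weak transfer of Cai--Friedberg--Kaplan \cite{CFK}, which comes from the converse theorem. It takes the place of both Arthur's classification and Xu's theory of $L$-packets for $\GSp_{2n}$ \cite{Xu}. Several other parts of \cite{KS} disappear as well: the transfer of $\pi$ to an inner form, intersection cohomology and Zucker's conjecture, the Vogan--Zuckerman classification, the comparison of multiplicities within an archimedean packet, Tate's lifting theorem, and the theory of weakly acceptable groups. The auxiliary theorems that we still need are stated where they are used.

\smallskip
\noindent\textbf{Idea of proof.}
Let $t$ be the character of the spin representation and $\cN$ the spinor norm. On $\GSpin_{2n+1}$ one has $t^2=\frac12\cN\det(1+\std)$. So a lift through the double cover should amount to a square root of a known function on the Galois group.

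\smallskip
\noindent\textbf{Step 1}: The orthogonal representation (\S\S\ref{sec:transfer}--\ref{sec:image}).\quad
Gamma factors determine the supercuspidal support at $u$ of the weak transfer of $\pi^\flat$. If this transfer were not cuspidal, the unramified components of $\pi^\flat$ would have an exponent as large as that of the trivial representation, which unitarity forbids. We obtain an $\SO_{2n+1}$-valued representation $r$ whose image has connected Zariski closure.

\smallskip
\noindent\textbf{Step 2}: The square root (\S\S\ref{sec:lift}--\ref{sec:coh}).\quad
If some multiple of the desired square root is the character of a true representation $V$, then the Zariski closure of the image of Galois maps to $\GSpin_{2n+1}$. The multiple need not be known, nor be an integer. The cohomology of a Shimura variety provides $V$, and this constructs $\rho_\pi$.

\smallskip
\noindent\textbf{Step 3}: All the signs (\S\ref{sec:proof}).\quad
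At each place $v$ as in (ii), the trace formula writes $t(\rho_\pi(\Frob_v))$ as an average, with positive weights, of spin traces of representations nearly equivalent to $\pi$. The average and all its terms have the same square, so they are all equal.

\smallskip
The plan of comparing $r$ with the cohomology of this particular Shimura variety, using a Lefschetz function at $u$, is due to Kret and Shin. So is the use of a connected image, which they credit to a referee. Our \S\ref{sec:image} and \S\ref{sec:TF} are condensed forms of arguments in \cite[\S3, \S6, App.~A]{KS}, and those of \S\ref{sec:TF} go back to Kottwitz \cite{Kot88} and Labesse \cite{Lab}. The conclusion of Proposition~\ref{prop:cusp} was known as a consequence of Arthur's work \cite{MS,BR}. What we believe to be new is the proof of that proposition, the lifting criterion of Proposition~\ref{prop:lift}, and Step~3.

\section*{Notation}

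\begin{itemize}
\item $G^*=\GSp_{2n}$ over $F$, with center $Z$, and $\hG=\GSpin_{2n+1}$.
\item $\Gamma=\Gal(\overline F/F)$, with decomposition groups $\Gamma_v$. We identify $\C$ with $\lql$ by $\iota$. Galois representations are continuous.
\item Uniformizers $\varpi_v$ correspond to geometric Frobenius elements $\Frob_v$, and $q_v$ is the residue cardinality. The cyclotomic character has Hodge--Tate number $-1$. Parabolic induction is normalized.
\item A finite place is \emph{good} if it does not lie above $\Sbad\cup\{\ell\}$.
\item An automorphic representation $\tau$ of $G^*$ or of an inner form, or a system of Hecke eigenvalues, is \emph{near} $\pi_0$ if it agrees with $\pi_0$ at almost all places.
\item If $\tau_v$ is unramified, $c_v(\tau)$ is the Satake parameter of $\tau_v|\simil|^{d/2}$. Thus $c_v(\pi_0)=\phi_{\pi_v}(\Frob_v)$.
\item The central character of $\pi_0$ is algebraic and $F$ is totally real, so all the $\xi_y$ have the same central character $z\mapsto z^w$. We write $\omega$ for the central character of $\pi$, and also for the associated character of $\Gamma$. Its Hodge--Tate numbers are all $w-d$.
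\end{itemize}

\subsection*{The spin character}
Let $\pr\colon\hG\to\SO_{2n+1}$ be the projection, and $\std$ the resulting representation of dimension $2n+1$. The kernel of $\pr$ is the center $\Gm$, on which $\cN(z)=z^2$. The spin representation is faithful of dimension $2^n$, and $z\in\Gm$ acts on it by $z$. Put $t=\Tr\spin$. A maximal torus of $\hG$ has coordinates $(a_0,\dots,a_n)$ in which the center is $\{(z,1,\dots,1)\}$, the eigenvalues of $\std$ are $1,a_1^{\pm1},\dots,a_n^{\pm1}$, and
$$\cN=a_0^2a_1\cdots a_n,\qquad t=a_0(1+a_1)\cdots(1+a_n).$$
Therefore
\begin{equation}\tag{$*$}\label{eq:square}
t(g)^2=\tfrac12\,\cN(g)\det(1+\std(g))\qquad(g\in\hG).
\end{equation}

\section{Transfer to the general linear group}\label{sec:transfer}

\begin{theorem}[Cai--Friedberg--Kaplan]\label{thm:CFK}
Let $\sigma$ be a cuspidal automorphic representation of $\Sp_{2m}(\A_F)$, $m\ge1$. Let $S$ be the set of finite places where $\sigma_v$ has no $\Sp_{2m}(\cO_v)$-fixed vector, or any one finite place if that set is empty. There is an irreducible automorphic representation $\Pi$ of $\GL_{2m+1}(\A_F)$ such that
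\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Pi_v$ has $L$-parameter $\std\circ\phi_{\sigma_v}$ for every $v\notin S$, finite or infinite;
\item for every finite $v$, the standard $\gamma$-factor of $\Pi_v$ has the same zeros and poles as the doubling $\gamma$-factor of $\sigma_v$.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~0.1]{CFK}, in the form produced by the converse theorem; see \cite[Introduction and \S2]{CFK} for (1). Part (2) is the untwisted case of their theorem that a weak transfer is a ``coarse transfer'' at every place. We call $\Pi$ a \emph{transfer} of $\sigma$. The theorem makes no assertion about its cuspidality. The next lemma is of a kind familiar from the generic case \cite{CKPSS}.

\begin{lemma}\label{lem:support}
Suppose that $\sigma_v$ is a subquotient of $\Ind(\chi_1,\dots,\chi_m)$, with the $\chi_i$ unramified characters. Then the supercuspidal support of $\Pi_v$ is $\{1,\chi_1^{\pm1},\dots,\chi_m^{\pm1}\}$. In particular $\Pi_v$ has an Iwahori-fixed vector.
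\end{lemma}

\begin{proof}
Regard $\gamma$-factors as rational functions of $q_v^s\in\C^\times$, with divisors in the group ring $\Z[\C^\times]$. For an unramified character $\chi$ the divisor is $(1-[q_v])[\chi(\varpi_v)]$. For any other supercuspidal representation of a general linear group it is zero. The $\gamma$-factor of $\Pi_v$ is the product of those of its support. By multiplicativity \cite{LR}, that of $\sigma_v$ is the product of those of $1$ and the $\chi_i^{\pm1}$. Since $1-[q_v]$ is not a zero divisor, these $2m+1$ characters occur in the support of $\Pi_v$ with their multiplicities. They exhaust it for reasons of dimension.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $\sigma$ be a cuspidal representation of $\Sp_{2n}(\A_F)$ such that $\sigma_u$ is Steinberg. Then its transfer $\Pi$ is cuspidal, and $\Pi_u$ is Steinberg.
\end{proposition}

\begin{proof}
Write the cuspidal support of $\Pi$ as $\{\Pi_i|{\det}|^{s_i}\}_{i=1}^k$, with $\Pi_i$ unitary cuspidal and $s_i\in\R$. By Lemma~\ref{lem:support}, the support of $\Pi_u$ is $\{|\cdot|^{-n},\dots,|\cdot|^n\}$. Each $\Pi_{i,u}$ is unitary and generic, hence induced from representations $\delta_{ij}|{\det}|^{e_{ij}}$ with $\delta_{ij}$ in the unitary discrete series and $|e_{ij}|<\frac12$. The supports of the $\delta_{ij}|{\det}|^{s_i+e_{ij}}$ partition $\{-n,\dots,n\}$ into intervals with midpoints $s_i+e_{ij}$. Midpoints of disjoint intervals differ by at least $1$, so there is just one interval for each $i$. Its midpoint is $s_i$, because $\Pi_i$ has unitary central character. It thus suffices to prove that $k=1$.

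Suppose that $k>1$. The two extreme intervals are distinct, so one of them, say the $i$th, has $m\le n$ elements. Then
$$m|s_i|=e:=n+(n-1)+\dots+(n-m+1).$$
Take a finite place $v\notin S$. By the Langlands classification, $\sigma_v$ embeds in $\Ind(\chi)$ for an unramified $\chi=(\chi_1,\dots,\chi_n)$ with $|\chi_1(\varpi_v)|\ge\dots\ge|\chi_n(\varpi_v)|\ge1$. Among the Satake eigenvalues $1,\chi_j(\varpi_v)^{\pm1}$ of $\Pi_v$, the $m$ that come from $\Pi_i|{\det}|^{s_i}$ have a product of absolute value $q_v^{\pm e}$. Hence $|(\chi_1\cdots\chi_m)(\varpi_v)|\ge q_v^e$. Put
$$b=\diag(\varpi_vI_m,\,I_{2n-2m},\,\varpi_v^{-1}I_m).$$
The modulus character of the Borel subgroup satisfies $\delta_B^{1/2}(b)=q_v^{-e}$. So $\lambda=(\chi\delta_B^{1/2})(b)$ has $|\lambda|\ge1$, and by Frobenius reciprocity it is an eigenvalue of $b$ on the unnormalized Jacquet module of $\sigma_v$.

Let $I$ be the standard Iwahori subgroup and $e_I$ the orthogonal projection onto $\sigma_v^I$. The space $\sigma_v^I$ maps isomorphically to the Jacquet module, and $e_I\sigma_v(b)$ corresponds to $b$ \cite[\S2]{Cas}. Thus $e_I\sigma_v(b)x=\lambda x$ for some nonzero $x\in\sigma_v^I$. As $\sigma_v(b)$ is unitary and $|\lambda|\ge1$, we must have $\sigma_v(b)x=\lambda x$. We finish with Mautner's argument. The stabilizer of $x$ contains $b^jIb^{-j}$ for all $j\in\Z$. It therefore contains the unipotent radicals of two opposite proper parabolic subgroups, and these generate $\Sp_{2n}(F_v)$. So $\sigma_v$ is trivial. By strong approximation $\sigma$ is trivial, which is absurd.
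\end{proof}

Let $\tau$ be a cuspidal representation of $G^*(\A_F)$. Restriction of functions is a nonzero map from $\tau$ to the semisimple space of cusp forms on $\Sp_{2n}(\A_F)$. Hence $\tau$ has a cuspidal \emph{constituent} $\sigma$, meaning that each $\sigma_v$ is a summand of $\tau_v|_{\Sp_{2n}(F_v)}$. These summands are permuted transitively by the finite group $G^*(F_v)/Z(F_v)\Sp_{2n}(F_v)$, onto which $G^*(F)$ surjects. So, after conjugating by $G^*(F)$, we may prescribe the summand $\sigma_v$ at any one place. At unramified and infinite places $\phi_{\sigma_v}=\pr\circ\phi_{\tau_v}$.

From now on $\pi^\flat$ is a cuspidal constituent of $\pi$, and $\Pi$ is its transfer. By Proposition~\ref{prop:cusp}, $\Pi$ is cuspidal and $\Pi_u$ is Steinberg. Its Satake parameters lie in $\SO_{2n+1}$, so it is self-dual with trivial central character. By (L-coh) it is regular algebraic. Hence $\Pi_\infty$ is tempered, by Clozel's purity lemma \cite[Lem.~4.9]{Clo}.

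\begin{corollary}\label{cor:near}
No representation of $G^*(\A_F)$ induced from a cuspidal representation of a proper Levi subgroup has a constituent near $\pi_0$. If $\tau$ is an automorphic representation of $G^*(\A_F)$ near $\pi_0$, then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\tau$ is cuspidal and $\tau_\infty$ is essentially tempered;
\item wherever $\tau_v$ is unramified, $\Pi_v$ is unramified with Satake parameter $\std(c_v(\tau))$, and $\cN(c_v(\tau))=\omega(\varpi_v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau_1\otimes\dots\otimes\tau_k\otimes\tau'$ be a cuspidal representation of $\prod_i\GL_{m_i}\times\GSp_{2m}$, with $m<n$. Let $\Pi'$ be a transfer of a constituent of $\tau'$, or the trivial character if $m=0$. The images under $\std$ of the induced Satake parameters are almost everywhere those of $\Ind(\tau_1,\tau_1^\vee,\dots,\tau_k,\tau_k^\vee,\Pi')$. By Jacquet--Shalika \cite{JS}, almost all Satake parameters determine the cuspidal support on $\GL_{2n+1}$. These parameters are therefore not those of $\Pi$, which proves the first assertion.

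It follows that $\tau$ is cuspidal. By \cite{JS} again, the transfer of any constituent of $\tau$ is $\Pi$. Now apply Theorem~\ref{thm:CFK}(1), choosing for (2) a constituent with an $\Sp_{2n}(\cO_v)$-fixed vector. Finally, the central characters of $\tau$ and $\pi_0$ agree almost everywhere, hence everywhere.
\end{proof}

\section{The orthogonal representation and its image}\label{sec:image}

The following result is due to many authors. We quote it from \cite[Thm.~2.1.1]{BLGGT}, with a Tate twist.

\begin{theorem}\label{thm:GL}
There is a semisimple representation $r\colon\Gamma\to\GL_{2n+1}(\lql)$, pure of weight zero, with these properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item At $v\mid\ell$ it is de Rham, with Hodge--Tate cocharacter $\std\circ(\lambda_y+\rho_G)$ at $y$. It is semistable if $\Pi_v$ has an Iwahori-fixed vector, and crystalline if $\Pi_v$ is unramified.
\item If $v\nmid\ell$, or if $\Pi_v$ has an Iwahori-fixed vector, the Frobenius-semisimple Weil--Deligne representation of $r|_{\Gamma_v}$ is the $L$-parameter of $\Pi_v$.
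\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:image}
The representation $r$ is irreducible, and after conjugation it takes values in $\SO_{2n+1}$. The Zariski closure $H$ of its image is one of the three groups in Theorem~\textup{\ref{thm:A}(v)}. In particular $H$ is connected and semisimple.
\end{proposition}

\begin{proof}
Since $\Pi_u$ is Steinberg, the monodromy operator of $r$ at $u$ has a single Jordan block, whether or not $u\mid\ell$. So $r$ is indecomposable, hence irreducible. By Chebotarev it is self-dual of determinant one, and it is orthogonal because its dimension is odd.

Send a representation $U$ of $H$ to the space of the Weil--Deligne representation of $U\circ r|_{\Gamma_u}$. This is a fiber functor over $\lql$, so it is isomorphic to the forgetful functor. The monodromy operators are functorial and obey the Leibniz rule, so they come from an element of $\Lie H$. By Jacobson--Morozov, the reductive algebra $\Lie H$ contains an $\mathfrak{sl}_2$ acting irreducibly. Such an action is not a nontrivial tensor product, and $\mathfrak{so}_{2n+1}$ contains no nonzero scalar, so $\Lie H$ is simple. By Dynkin's classification (see \cite[Thm.~11.6]{Katz}), a simple subalgebra of $\mathfrak{so}_{2n+1}$ containing a principal $\mathfrak{sl}_2$ is that $\mathfrak{sl}_2$, or $\mathfrak{so}_{2n+1}$, or $\mathfrak g_2\subset\mathfrak{so}_7$. None of these has an outer automorphism, and each has trivial centralizer in $\SO_{2n+1}$ by Schur's lemma. Hence $H=H^0$.
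\end{proof}

\section{Lifting to the general spin group}\label{sec:lift}

This section is pure group theory. It uses only the conclusion of Proposition~\ref{prop:image}.

\begin{lemma}\label{lem:conj}
Let $g,g'\in\hG$ be semisimple. If $\std(g)$ and $\std(g')$ have the same eigenvalues, $\cN(g)=\cN(g')$ and $t(g)=t(g')$, then $g$ and $g'$ are conjugate.
\end{lemma}

\begin{proof}
Their images in $\SO_{2n+1}\times\Gm$ are conjugate. So we may assume that $g=(a_0,\dots,a_n)$ and $g'=\pm g$. If $g'=-g$, then $t(g)=0$, and $a_i=-1$ for some $i\ge1$. The Weyl reflection $(a_0,a_i)\mapsto(a_0a_i,a_i^{-1})$ then takes $g$ to $-g$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $V\ne0$ be a semisimple representation of $\Gamma$, and put $a=2^{-n}\dim V$. Suppose that
$$(\Tr V)^2=\tfrac12a^2\,\omega\det(1+r)$$
as functions on $\Gamma$. Then there is a representation $\rho\colon\Gamma\to\hG(\lql)$ such that $\pr\circ\rho=r$, $\cN\circ\rho=\omega$ and $\Tr V=a\cdot t\circ\rho$.
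\end{proposition}

\begin{proof}
Inside $H\times\Gm\times\GL(V)$, let $M$ be the product of the central torus $C=\{(1,z^2,z)\}$ and the Zariski closure of the image of $(r,\omega,V)$. The group $M$ has a faithful semisimple representation, so it is reductive. It surjects onto $H$, and
\begin{equation}\label{eq:M}
(\Tr x)^2=\tfrac12a^2c\det(1+h)\qquad\text{for all }(h,c,x)\in M.
\end{equation}
The kernel $D$ of $M\to H\times\Gm$ is normal, hence reductive, and $\Tr x=\pm\dim V$ on $D$. The trace is constant on $D^0$, so $D^0=1$. A matrix of finite order with trace $\pm\dim V$ is $\pm1$, so $D\subset C$. Consequently the kernel of $M\to H$ is $CD=C$, and $M$ is connected.

The simply connected cover $\widetilde H\to H$ lifts both to $M$ and to $\hG$. Adjoining the central tori, we get an isogeny $\alpha\colon\Gm\times\widetilde H\to M$ and a homomorphism $\beta\colon\Gm\times\widetilde H\to\hG$. As $\widetilde H$ has no nontrivial character, they induce the same map to $\SO_{2n+1}\times\Gm$. By \eqref{eq:square} and \eqref{eq:M}, the regular functions $\Tr V\circ\alpha$ and $a\cdot t\circ\beta$ have the same square. Both take the value $\dim V$ at the identity, and $\Gm\times\widetilde H$ is an irreducible variety, so they are equal. On $\ker\alpha$ we thus have $\beta=\pm1$ and $t\circ\beta=2^n$, that is, $\beta=1$. So $\beta$ descends to $M$, and we let $\rho$ be the composite $\Gamma\to M\to\hG$.
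\end{proof}

\begin{lemma}\label{lem:unique}
Let $\rho,\rho'\colon\Gamma\to\hG(\lql)$ be representations with $\pr\circ\rho=r$. If each of the functions $\Tr\std$, $\cN$ and $t$ has the same pullback under $\rho$ and $\rho'$, then $\rho$ and $\rho'$ are conjugate.
\end{lemma}

\begin{proof}
As $r$ is irreducible, $\std\circ\rho'\simeq r$. By Schur's lemma an intertwiner is an orthogonal similitude, and in odd dimension it can be scaled into $\SO_{2n+1}$. After conjugation we therefore have $\rho'=\epsilon\rho$ for a character $\epsilon\colon\Gamma\to\{\pm1\}$. Suppose that $\epsilon\ne1$. Then $t\circ\rho$ vanishes on the nontrivial coset of $\ker\epsilon$, and by \eqref{eq:square} so does $\det(1+r)$. But the image of this coset is dense in the connected group $H$, and $\det(1+h)\ne0$ at $h=1$.
\end{proof}

\section{Lefschetz functions and the simple trace formula}\label{sec:TF}

Fix a real place $y_0$. Take the quaternion algebra over $F$ ramified at the other real places, at $u$ if $[F:\Q]$ is even, and nowhere else. Let $G$ be the similitude group of the hermitian form $\sum_{i=1}^n\overline x_ix_i$ over this algebra. It is an inner form of $G^*$, compact modulo center at the real places other than $y_0$. We identify it with $G^*$ at $y_0$ and at the finite places other than $u$.

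Write $\pi_{0,u}=\St\otimes\eta$, where characters of $F_u^\times$ act through $\simil$. Let $f_{\mathrm{EP}}$ be Kottwitz's Euler--Poincar\'e function on $(G/Z)(F_u)$. We need the following facts from \cite[Thms.~1, 2, $2'$]{Kot88}.
\begin{itemize}[leftmargin=.7in]
\item[(EP1)] Among irreducible unitary representations, $f_{\mathrm{EP}}$ has nonzero trace exactly on the trivial and Steinberg representations.
\item[(EP2)] Its orbital integral at an elliptic semisimple element is $1$, for the Euler--Poincar\'e measure on the connected centralizer. All its other orbital integrals vanish. Euler--Poincar\'e measures on inner forms are compatible up to the Kottwitz sign.
\end{itemize}
Define $f_u(g)=\eta(\simil(g))^{-1}f_{\mathrm{EP}}(g)$ if $|\simil(g)|=1$, and $f_u(g)=0$ otherwise. This function has compact support. Define $f_u^*$ on $G^*(F_u)$ in the same way.

\begin{lemma}\label{lem:EP}
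After rescaling $f_u$ and $f_u^*$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\tau$ be irreducible, essentially unitary, and not a character. Then $\Tr\tau(f_u)$ is $1$ if $\tau$ is an unramified twist of $\St\otimes\eta$, and $0$ otherwise. The same is true for $f_u^*$.
\item A nonzero multiple of $f_u^*$ is a transfer of $f_u$ to $G^*$. For every other elliptic endoscopic datum of $G$ over $F$, the zero function is a transfer of $f_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By twisting we may take $\eta=1$. The trace vanishes if the central character of $\tau$ is ramified, and it is unchanged by unramified twists. So we may assume that the central character is trivial. The image of $\{|\simil|=1\}$ in $(G/Z)(F_u)$ is the kernel of $\epsilon=(-1)^{\mathrm{val}\circ\simil}$. Hence $\Tr\tau(f_u)$ is a fixed nonzero multiple of $\Tr\tau(f_{\mathrm{EP}})+\Tr(\tau\otimes\epsilon)(f_{\mathrm{EP}})$, and (EP1) applies.

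(2) By (EP2), only strongly regular elements with an elliptic centralizer $T$ matter. Their orbital integrals depend only on their similitude, by the same formula for $G$ and $G^*$ up to a constant. Elliptic tori transfer between the two groups, and in both the conjugacy classes within the stable class are indexed by $\uH^1(F_u,T)$. This gives the first assertion. For any other datum the endoscopic element $s$ is not central. It thus defines a nontrivial element $\kappa$ of $\widehat T^{\Gamma_u}/Z(\hG)$, which is the dual of $\uH^1(F_u,T)$. The $\kappa$-orbital integral is a multiple of the sum of the values of $\kappa$, so it is zero.
\end{proof}

Fix a neat compact open subgroup $K=K_uK^u$ of $G(\A_F^\infty)$ that is a product of local groups. We take it hyperspecial at all places not above $\Sbad$, and so small elsewhere that $\pi_0$ has a $K^u$-fixed vector and $f_u$ is $K_u$-bi-invariant. Put $\fkX=(Z(\A_F^\infty)\cap K)Z(F_\infty)$, and let $\chi$ be the restriction to $\fkX$ of the central character of $\pi_0$.

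Let $\Pi_\xi$ be the packet of discrete series representations of $G^*(F_\infty)$ with the central and infinitesimal characters of $\xi^\vee$. These are exactly the essentially tempered $\xi$-cohomological representations, and they have cohomology in the middle degree only \cite[III.5]{BW}. So $\pi_{0,\infty}\in\Pi_\xi$ by Corollary~\ref{cor:near}. Let $h_\infty$ be the sum of pseudo-coefficients of the members of $\Pi_\xi$.

\begin{lemma}\label{lem:TF}
Let $h=h^{u,\infty}f_u^*h_\infty$, where $h^{u,\infty}$ is compactly supported and $K^u$-bi-invariant. Then the elliptic part of the stable trace formula with central character $\chi$ is
$$\ST^{G^*}_{\mathrm{ell},\chi}(h)=\sum_\tau m(\tau)\Tr\tau(h),$$
where $\tau$ runs over the discrete spectrum of $G^*$ with central character $\chi$ on $\fkX$, and $m(\tau)$ is the multiplicity.
\end{lemma}

\begin{proof}
Arthur's simple trace formula \cite[\S7]{Art88} equates the trace of a compactly supported function on the discrete spectrum with the elliptic part of the geometric side, under three conditions. At one place the orbital integrals must vanish off the elliptic semisimple set. At one place the trace must vanish on all constituents of representations properly induced from unitary ones. At a place other than the first, the function must be cuspidal.

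The first two conditions hold for $f_u^*$, since the twists of the trivial and Steinberg representations have no unitary exponent along a proper parabolic subgroup. Multiply $h_\infty$ by a compactly supported smooth function of $(|\simil(g_y)|)_y$, normalized so that the $\chi$-average of the product over $Z(F_\infty)$ is $h_\infty$. The product has compact support, and it is still cuspidal. Apply Arthur's formula to the translates by $\fkX$ of the resulting global function, and integrate against $\chi$ over $\fkX/(Z(F)\cap\fkX)$. This identifies $\sum_\tau m(\tau)\Tr\tau(h)$ with the elliptic part of the trace formula with central character $\chi$.

By \cite[\S9]{Kot86}, the latter is a sum of $\kappa$-orbital integrals over the elliptic stable classes $\gamma$ and over $\kappa\in\mathfrak K(G^*_\gamma/F)$. The terms with $\kappa=1$ make up $\ST^{G^*}_{\mathrm{ell},\chi}(h)$. Only classes elliptic at $u$ contribute, and for these $\mathfrak K(G^*_\gamma/F)$ injects into $\mathfrak K(G^*_\gamma/F_u)$. By (EP2) the signed orbital integrals of $f_u^*$ are constant on each stable class. So the terms with $\kappa\ne1$ vanish.
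\end{proof}

\section{A representation in the cohomology}\label{sec:coh}

Give $\mathrm{Res}_{F/\Q}G$ the Shimura datum that is Siegel's at $y_0$ and trivial at the other real places. It is of abelian type \cite[2.3.10]{Del79} and has reflex field $F$. Its varieties $\Sh_K$ have dimension $d$. They are projective if $F\ne\Q$, and are the Siegel modular varieties if $F=\Q$. Since $Z(F)$ acts on $\xi$ by a power of the norm, $\xi$ defines an $\ell$-adic sheaf $\cL_\xi$. Put $\uH^i_c(K)=\uH^i_c(\Sh_{K,\overline F},\cL_\xi)$.

\begin{theorem}[Kottwitz for $F=\Q$; Kisin--Shin--Zhu]\label{thm:KSZ}
Let $v$ be a good place above the prime $p$, and let $f=1_{K_p}f^p$ lie in the Hecke algebra of level $K$. Then $\uH^i_c(K)$ is unramified at $v$, and for all large $j$
$$\sum_i(-1)^i\Tr\bigl(f\,\Frob_v^j\mid\uH^i_c(K)\bigr)=\sum_{G'}\iota(G,G')\,\ST^{G'}_{\mathrm{ell},\chi}(f^{G'}).$$
The sum is over the elliptic endoscopic data, and the factor of $f^{G'}$ away from $p$ and $\infty$ is any transfer of $f^p$. For $G'=G^*$ the coefficient is $1$, the factor at infinity is a fixed nonzero multiple of $h_\infty$, and the factor at $p$ is the spherical function whose trace on an unramified $\tau_p$ is $t(c_v(\tau)^{-j})$.
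\end{theorem}

This is \cite[Thm.~1]{KSZ}, with the test functions of \cite[\S7]{Kot90}. The trace at $p$ is computed in \cite[\S2]{Kot84}: the representation $r_{-\mu}$ of the dual group is $\spin^\vee$ on the factor indexed by $y_0$, and the power $q_v^{jd/2}$ has been absorbed into $c_v(\tau)$. For unramifiedness see \cite{LS}.

Let $\TT$ be the tensor product of the spherical Hecke algebras at the good places. In $\varinjlim_{K_u}\uH^i_c(K_uK^u)$, let $E^i$ be the sum of the generalized $\TT$-eigenspaces whose eigenvalue system is near $\pi_0$. It is an admissible $G(F_u)$-module with a commuting action of $\Gamma$.

\begin{lemma}\label{lem:E}
The module $E^i$ is a direct sum of essentially unitary irreducible representations of $G(F_u)$, none of which is a character. If $F=\Q$, then $E^i=0$ for $i\ne d$.
\end{lemma}

\begin{proof}
If $F\ne\Q$, Matsushima's formula shows that $E^i$ is a direct sum of components $\tau_u$ of discrete automorphic representations $\tau$ near $\pi_0$.

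If $F=\Q$, ordinary cohomology is the relative Lie algebra cohomology of the space of automorphic forms \cite{Fra}, and it decomposes according to cuspidal support \cite{FS}. By Corollary~\ref{cor:near}, its part near $\pi_0$ comes from cusp forms that are essentially tempered at infinity. That part is therefore semisimple and lies in degree $d$. The same applies to $(\pi_0^\vee,\xi^\vee)$, and Poincar\'e duality gives the corresponding statement for $E^i$.

In both cases the derived group of $G(F_u)$ is not compact, because $n\ge2$. If $\tau_u$ were a character, strong approximation would make $\tau$ a character. The Satake parameters of a character are induced from a maximal split torus of $G^*$, and this contradicts Corollary~\ref{cor:near}.
\end{proof}

Let $\cA$ be the set of automorphic representations $\tau$ of $G^*(\A_F)$ near $\pi_0$ such that $\tau$ has a $K^u$-fixed vector, $\tau_u$ is an unramified twist of $\pi_{0,u}$, and $\tau_\infty\in\Pi_\xi$. This set is finite and contains $\pi_0$.

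\begin{proposition}\label{prop:V}
There are a nonzero semisimple representation $V$ of $\Gamma$ and real numbers $w_\tau>0$ with $\sum_{\tau\in\cA}w_\tau=1$ such that, at every good place $v$, the representation $V$ is unramified and
\begin{equation}\label{eq:average}
\frac{2^n}{\dim V}\Tr(\Frob_v\mid V)=\sum_{\tau\in\cA}w_\tau\,t(c_v(\tau)).
\end{equation}
The irreducible summands of $V^\vee$ are subquotients of some $\uH^i_c(K)$.
\end{proposition}

\begin{proof}
Put $W_i=\bigoplus_\sigma\Hom_{G(F_u)}(\sigma,E^i)$, where $\sigma$ runs over the isomorphism classes of unramified twists of $\St\otimes\eta$. Evaluation on a $K_u$-fixed vector in each $\sigma$ embeds $W_i$ in $\uH^i_c(K)$. By Lemmas~\ref{lem:EP}(1) and~\ref{lem:E}, we have $\Tr(f_u\gamma\mid E^i)=\Tr(\gamma\mid W_i)$ for $\gamma\in\Gamma$.

Fix a good place $v$ above $p$. Only finitely many systems of $\TT$-eigenvalues occur in the $\uH^i_c(K)$ or can contribute to Lemma~\ref{lem:TF}, since the level and the infinitesimal character are fixed. Choose a finite set $\Sigma$ of places, containing those above $p$, outside which all of these systems that are near $\pi_0$ agree with $\pi_0$. The other systems still differ from $\pi_0$ outside $\Sigma$. So some $T\in\TT$, formed from places outside $\Sigma$, is $1$ on the systems near $\pi_0$ and $0$ on the others.

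Apply Theorem~\ref{thm:KSZ} to $f=f_u\otimes T$. By Lemma~\ref{lem:EP}(2) only $G'=G^*$ contributes, and Lemma~\ref{lem:TF} evaluates this term. For $\tau$ near $\pi_0$ the component $\tau_\infty$ is essentially tempered, so $\Tr\tau_\infty(h_\infty)$ is $1$ if $\tau_\infty\in\Pi_\xi$ and $0$ otherwise. Also $\tau$ is cuspidal, so $\tau_u$ is not a character. For large $j$ we obtain
\begin{equation}\label{eq:powers}
\sum_i(-1)^i\Tr(\Frob_v^j\mid W_i)=C\sum_{\tau\in\cA}m_\tau\,t(c_v(\tau)^{-j}),
\end{equation}
where $m_\tau=m(\tau)\dim(\tau^{u,\infty})^{K^u}>0$, and $C\ne0$ does not depend on $j$. Both sides are linear combinations of $j$th powers of nonzero numbers, so \eqref{eq:powers} holds for all $j\in\Z$. The case $j=0$ shows that some $W_i$ is nonzero.

Only one $W_i$ is nonzero. For $F=\Q$ this is Lemma~\ref{lem:E}. For $F\ne\Q$, the variety is smooth and projective and the sheaf $\cL_\xi$ is pure \cite[5.6.2]{Pin}. By \cite{Del80}, at almost all $v$ the $W_i$ are pure of distinct weights, so nothing cancels on the left of \eqref{eq:powers}. On the right, the eigenvalues of all the $\spin(c_v(\tau))$ have the same absolute value $|\omega(\varpi_v)|^{1/2}$, by Corollary~\ref{cor:near}(2) and the purity of $r$. This leaves room for one index $i$.

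Let $V$ be the semisimplification of $W_i^\vee$, and put $w_\tau=m_\tau/\sum_{\tau'}m_{\tau'}$. Neither depends on $v$. Dividing \eqref{eq:powers} for $j=-1$ by \eqref{eq:powers} for $j=0$ gives \eqref{eq:average}.
\end{proof}

\section{Construction and local properties}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $V$ as in Proposition~\ref{prop:V}, and put $a=2^{-n}\dim V$. By \eqref{eq:square}, Corollary~\ref{cor:near}(2) and Theorem~\ref{thm:GL},
\begin{equation}\label{eq:samesquare}
t(c_v(\tau))^2=\tfrac12\,\omega(\Frob_v)\det(1+r(\Frob_v))\qquad(\tau\in\cA,\ v\text{ good}).
\end{equation}
For almost all $v$, all the $c_v(\tau)$ equal $c_v(\pi_0)$, and then $\Tr(\Frob_v\mid V)=a\,t(c_v(\pi_0))$. By Chebotarev, $V$ satisfies the hypothesis of Proposition~\ref{prop:lift}. We define $\rho_\pi=\rho$ to be the resulting lift.

Part (i) holds by construction, and (v) is Proposition~\ref{prop:image}. Part (vi) follows from Chebotarev and Lemma~\ref{lem:unique}; together with (ii) it gives uniqueness. The closure of the image of $\rho$ is reductive, so $\spin\circ\rho$ is semisimple. Comparing characters, we find that
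\begin{equation}\label{eq:multiple}
(\spin\circ\rho)^{\oplus\dim V}\simeq V^{\oplus2^n}.
\end{equation}

\smallskip
\emph{Part} (ii). Let $v$ be good. By \eqref{eq:multiple}, $\rho$ is unramified at $v$. Put $x=t(\rho(\Frob_v))$. By \eqref{eq:square} and \eqref{eq:samesquare}, each $t(c_v(\tau))$ is $x$ or $-x$. By \eqref{eq:average},
$$x=\sum_{\tau\in\cA}w_\tau\,t(c_v(\tau)).$$
The weights are positive with sum one, so $t(c_v(\tau))=x$ for every $\tau\in\cA$, and in particular for $\pi_0$. Now apply Lemma~\ref{lem:conj} to $\rho(\Frob_v)_{\mathrm{ss}}$ and $c_v(\pi_0)$.

\smallskip
\emph{Part} (iv). By Taylor \cite{Tay}, a complex conjugation $c$ has trace $\pm1$ in an irreducible representation of odd dimension attached to a regular algebraic self-dual cuspidal representation. Its trace on $\mathfrak{so}_{2n+1}=\bigwedge^2r$ is therefore $\frac12(1-(2n+1))=-n$.

\smallskip
\emph{Part} (iii.a). Let $v\mid\ell$, and put $\mu_y=\lambda_y+\rho_G-\frac d2\simil$. If $e_1,\dots,e_n$ are the first $n$ diagonal entries on the torus of $\GSp_{2n}$, then
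$$\mu_y=\lambda_y+\sum_{i=1}^n(n+1-i)e_i-d\cdot\simil.$$
So $\mu_y$ is an integral cocharacter of $\hG$. It satisfies $\cN\circ\mu_y=w-d$. By Theorem~\ref{thm:GL}, its image in $\SO_{2n+1}\times\Gm$ is the Hodge--Tate cocharacter of $(r,\omega)$ at $y$. The Sen operator is functorial in the group, and $(\pr,\cN)$ is an isomorphism on Lie algebras. Hence the Sen operator of $\rho|_{\Gamma_v}$ at $y$ is conjugate to the one defined by $\mu_y$. As $\mu_y$ is integral, $\rho|_{\Gamma_v}$ is Hodge--Tate with cocharacters $\mu_y$.

\smallskip
\emph{The de Rham property and part} (iii.b). Let $P$ be one of the properties de Rham, semistable or crystalline. Di Matteo \cite{DM}, extending work of Wintenberger, proves the following: if a tensor product $U\otimes U'$ of nonzero representations of $\Gamma_v$ has $P$, then $U\otimes\psi^{-1}$ and $U'\otimes\psi$ have $P$ for some character $\psi$. Take $U=U'=\spin\circ\rho|_{\Gamma_v}$. The representation $\spin\otimes\spin$ factors through $\SO_{2n+1}\times\Gm$, so $U\otimes U$ has $P$ whenever $r$ and $\omega$ do.

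This always applies when $P$ is de Rham. The character $\psi$ embeds in $U\otimes(U\otimes\psi^{-1})^\vee$, so it is Hodge--Tate, hence de Rham. Thus $U$ is de Rham, and so is $\rho|_{\Gamma_v}$ because $\spin$ is faithful.

Under the hypothesis of (iii.b), $\omega$ is crystalline at $v$. The representation $r$ is crystalline (resp.\ semistable) at $v$, by Theorem~\ref{thm:GL} and Corollary~\ref{cor:near}(2) (resp.\ Lemma~\ref{lem:support}). Choose $\psi$ for this property $P$. As before $\psi$ is de Rham, so $\psi=\psi_0\epsilon$ with $\psi_0$ crystalline and $\epsilon$ of finite order. The character $\psi^2$ embeds in $(U\otimes\psi)\otimes(U\otimes\psi^{-1})^\vee$, so it is semistable, and $\epsilon^2$ is unramified. After moving an unramified square root of $\epsilon^2$ into $\psi_0$, we have $\epsilon^2=1$. Then $U\otimes\epsilon=(U\otimes\psi)\otimes\psi_0^{-1}$ has $P$.

\smallskip
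\emph{Part} (iii.c). Here we argue as in \cite{KS}. If $\ell\notin\Sbad$, then $K$ is hyperspecial at $\ell$. In that case $\uH^i_c(K)$ is crystalline at all $v\mid\ell$. This is proved by Lovering \cite{Lov} for proper Shimura varieties of abelian type, and by Faltings--Chai \cite[VI.6]{FC} for Siegel varieties. So $V$ is crystalline, and by \eqref{eq:multiple} so is $\rho$.
\end{proof}

\end{document}
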